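\documentclass[11pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\def\Z{{\mathbb Z}}
\def\Q{{\mathbb Q}}
\def\R{{\mathbb R}}
\def\C{{\mathbb C}}
\def\PP{{\mathbb P}}
\def\cO{{\mathcal O}}
\DeclareMathOperator{\Mon}{Mon}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Def}{Def}
\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Proj}{Proj}

\newtheorem{thm}{Theorem}[section]
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}

\title[Lagrangian threefolds in sixfolds of $K3^{[3]}$-type]{Lagrangian threefolds in holomorphic symplectic sixfolds of $K3^{[3]}$-type}
\author{Claude}
\date{Autonomous unpublished manuscript}

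\begin{document}

\begin{abstract}
We prove that a projective irreducible holomorphic symplectic variety of $K3^{[3]}$-type contains a Lagrangian threefold whenever it carries a line bundle of square congruent to $2$ modulo $4$. This covers half of all degrees. The threefolds are cut out by families of rational curves through a singular point of a symplectic orbifold of dimension $20$.
\end{abstract}

\maketitle
{\let\thefootnote\relax
\footnote{\noindent\textbf{A.M.S.~classification :} 14J42, 14C25, 14D20.}}

%
\section{Introduction}
%
This note is about the question whether a projective irreducible holomorphic symplectic variety must contain a Lagrangian subvariety, possibly singular. We give a positive answer for the sixfolds of $K3^{[3]}$-type in every degree congruent to $2$ modulo $4$, with no assumption on the Picard number.

Our main tool is a symplectic orbifold $W$ of dimension $20$ with $b_2=24$, obtained from a singular moduli space of sheaves on a double plane by dividing by an involution. In Section \ref{sec:W} we single out classes $x(L,k)\in H^2(W,\Q)$ of square $4k-7$. They come from chains of rational curves through a singular point of $W$, and they have the following property.

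\begin{thm}\label{thm:W}
Let $k\geq 2$ and let $\varphi:H^2(W,\Q)\to H^2(W',\Q)$ be a parallel transport operator such that $\varphi(x(L,k))$ is of type $(1,1)$ and lies in the positive cone. Then $W'$ contains a Lagrangian subvariety.
\end{thm}

Along a hypersurface of its deformation space, $W$ has a contraction whose singular locus yields a complete family of varieties of $K3^{[3]}$-type. We intersect the Lagrangian subvarieties above with the exceptional locus and obtain our main result, in which $q$ is the Beauville-Bogomolov form.

\begin{thm}\label{thm:main}
Let $X$ be a projective irreducible holomorphic symplectic variety of $K3^{[3]}$-type. Then $X$ contains a Lagrangian threefold in each of the following cases:
\begin{enumerate}
\item[(i)] there is a class $h\in\Pic(X)$ with $q(h)\equiv 2 \pmod 4$;
\item[(ii)] there is a primitive ample class $h$ of divisibility $2$ such that $q(h)\equiv 4\pmod{16}$ and $q(h)$ is not a perfect square.
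\end{enumerate}
\end{thm}

Two conjectures predict Lagrangian subvarieties in every projective irreducible holomorphic symplectic variety. Voisin \cite[Conjecture 0.4]{V16} expects one whose points are all rationally equivalent, and O'Grady expects a covering family of them (see \cite{V22}). Theorem \ref{thm:main} proves the existence statement common to both. We do not prove that our threefolds are constant cycle subvarieties, or that they move, and we do not treat the remaining polarization types.

In dimension four, Lagrangian surfaces can be found inside any uniruled divisor. In higher dimension, Lagrangian subvarieties are known on Hilbert schemes \cite{V16} and on Lagrangian fibrations (see \cite{Lin} for constant cycle ones), but these have Picard number at least two. For $K3^{[3]}$-type and Picard number one we are aware of two earlier cases: degree $2$, through the fixed locus of an antisymplectic involution \cite{FMOS}, and double EPW cubes, of degree $4$ \cite{IKKR,FGLZ}.

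Several of our techniques come from earlier work. Parallel transport was combined with deformations of rational curves in \cite{CMP,MP} to construct uniruled divisors, and the dimension estimate we use goes back to \cite{Ran} (see also \cite{AV}). Our curves are analogues of the curves of Bryan and Leung \cite{BrL} on elliptic $K3$ surfaces. The involution is of the kind used to construct relative Prym varieties in \cite{MT,ASF}.

%
\section{Preliminaries}
%
We work over $\C$. Primitive symplectic varieties are understood as in \cite{BL}, and all their deformations are locally trivial. If $Y$ is such a variety, then $\Def(Y)$ is smooth, and the local Torelli theorem and the Fujiki relation hold. We write $(\ ,\ )$ for the bilinear form of $q$ and use it to identify $H_2(Y,\Q)$ with $H^2(Y,\Q)$.

\begin{thm}[\cite{BL}]\label{thm:BL}
Let $Y$ be a primitive symplectic variety with $b_2\geq5$.
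\begin{enumerate}
\item[(i)] The monodromy group $\Mon^2(Y)$ has finite index in $O(H^2(Y,\Z))$. If $Y$ has a rational $(1,1)$-class of positive square, then it is projective.
\item[(ii)] If $Y$ and $Y'$ are projective, $\Q$-factorial and terminal, then any birational map between them induces a parallel transport operator.
\item[(iii)] If $\pi:Y'\to Y$ is a $\Q$-factorial terminalization, then $\Def(Y)$ is the locus in $\Def(Y')$ where $(\pi^*H^2(Y))^\perp$ stays of type $(1,1)$, and $\pi$ deforms over this locus.
\end{enumerate}
\end{thm}

By Kaledin \cite{Kal}, $Y$ is stratified by finitely many symplectic leaves, the normalization of the closure of a leaf has symplectic singularities, and the components of $\Sing Y$ are closures of leaves.

\begin{lem}\label{lem:fujiki}
Let $Y$ be as above and let $T$ be an irreducible component of $\Sing Y$, of dimension $2m$. There is a constant $c\neq0$ such that $\int_T\alpha^{2m}=c\,q(\alpha)^m$ for all $\alpha\in H^2(Y,\C)$.
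\end{lem}
\begin{proof}
The subvariety $T$ deforms with $Y$. Hence $\int_T\sigma^{2m-j}\alpha^j=0$ for $j<m$ and for every nearby period $\sigma$, for reasons of type. These periods fill an open subset of the irreducible quadric $q=0$. So the polynomial $\int_T\alpha^{2m}$ vanishes to order $m$ along the quadric. It does not vanish on a K\"ahler class.
\end{proof}

Suppose now that $\dim Y\geq4$ and that $Y$ has only isolated quotient singularities. We need two more results in this case.

\begin{thm}[\cite{Men,MR}]\label{thm:torelli}
The period map is surjective on each component of the marked moduli space of $Y$. A parallel transport operator which is a Hodge isometry and sends a K\"ahler class to a K\"ahler class is induced by an isomorphism.
\end{thm}

\begin{thm}[\cite{LL}, \cite{Tig}]\label{thm:LLV}
The Lie algebra generated by the Lefschetz operators on $H^*(Y,\R)$ and their duals contains a copy of $\mathfrak{so}(H^2(Y,\R))$. This copy preserves the degree and the Poincar\'e pairing, acts on $H^2$ in the standard way, and contains the operator which is multiplication by $\sqrt{-1}\,(i-j)$ on $H^{i,j}$.
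\end{thm}

On a $K3$ surface $S$ we use the Mukai pairing $((r,c,s),(r',c',s'))=cc'-rs'-r's$, and $v(G)$ is the Mukai vector of $G$. For a moduli space of sheaves with Mukai vector $w$, we identify $H^2$ with $w^\perp$ by the Mukai homomorphism. The sign is fixed by the following rule. If a family of sheaves over $\PP^1$ has class $w+a\otimes[\mathrm{pt}]$ in $H^*(S\times\PP^1)$, then $b\in w^\perp$ has degree $(a,b)$ on $\PP^1$.

\begin{rmk}\label{rmk:irreducible}
{\em The moduli space of primitively polarized varieties of $K3^{[3]}$-type of given degree and divisibility is irreducible \cite{Apo}. A primitive class of square $2$ modulo $4$ has divisibility $1$, and one of divisibility $4$ has square $12$ modulo $16$.}
\end{rmk}

%
\section{Lagrangian subvarieties of a symplectic orbifold}\label{sec:W}
%
In this section we prove Theorem \ref{thm:W}, in the more precise form of Proposition \ref{prop:gamma}. We first construct $W$ and control its singularities. We then exhibit the rational curves and deform them.

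\subsection{The orbifold}
\begin{defn}
A polarized $K3$ surface $(S,H)$ of degree $2$ is admissible if there is no class $C\in\Pic(S)\setminus\Z H$ with $0\leq C\cdot H\leq5$ and $C^2\geq-2$.
\end{defn}

The periods of admissible surfaces form the complement of a locally finite union of hyperplanes. So these surfaces fit into a connected marked family. If $\Pic(S)$ has rank two and discriminant larger than $29$ in absolute value, then $S$ is admissible.

An admissible surface is a double plane. Let $\iota$ be the covering involution and let $R\in|3H|$ be the ramification curve. The fixed locus of $\iota$ on $|3H|=\PP^{10}$ consists of the point $[R]$ and of the hyperplane $\Pi$ of pull-backs of plane cubics. All the non-integral curves of $|3H|$ belong to $\Pi$.

Set $v=(0,H,0)$, let $M(mv)$ be the moduli space of $H$-semistable sheaves with Mukai vector $mv$, and put $M=M(3v)$. The polarization is generic for $m\leq3$. Thus $M(v)$ is a fourfold of $K3^{[2]}$-type and $M(2v)$ is O'Grady's singular tenfold. By \cite{KLS,PR1,PR2}, $M$ is a locally factorial primitive symplectic variety of dimension $20$ with $H^2(M,\Z)=v^\perp$, and it varies in a locally trivial family with $S$. Its smooth locus is the stable locus $M^s$. Moreover $M(2v)$ is $\Q$-factorial and has simply connected smooth locus. The support map $M\to|3H|$ is a Lagrangian fibration, and the hyperplane class pulls back to $f=(0,0,-1)$.

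Consider the involution of $M(mv)$ given by
$$
D(G)=\iota^*\mathcal Ext^1(G,\cO_S).
$$
It acts on $v^\perp=\{(r,c,s):c\cdot H=0\}$ by $(r,c,s)\mapsto(r,-\iota^*c,s)$, which is the identity. In particular $D$ is symplectic.

\begin{lem}\label{lem:fix}
The involution $D$ fixes $\Sing M$ pointwise. Its fixed locus in $M^s$ has exactly one component $F$ of dimension $18$, and the other components have dimension at most $2$.
\end{lem}
\begin{proof}
A general point of $M(v)$ or of $M(2v)$ is a line bundle $G$ of degree $g-1$ on a curve of genus $g$ on which $\iota$ is the hyperelliptic involution. Then $G\otimes\iota^*G$ is the canonical bundle, so $D(G)=G$. As $D$ commutes with direct sums, the first assertion follows.

Let $G\in M^s$ be a fixed point. Then $\Ext^i(G,G)=H^{i-1}(G\otimes^{\mathbf L}\iota^*G)$. Let $\iota$ act on $G\otimes^{\mathbf L}\iota^*G$ by exchanging the factors. Up to sign, the induced involution of $\Ext^1(G,G)$ is the differential $dD$. The derived restriction of $G$ to $R$ has rank $0$ and degree $18$. So the holomorphic Lefschetz formula gives, up to sign, the alternating trace
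$$
\int_R\frac{\mathrm{ch}(\psi^2G|_R)\,\mathrm{td}(R)}{1+e^{-3H}}=18,
$$
where $\psi^2$ is the Adams operation. Since $\Hom(G,G)$ and $\Ext^2(G,G)$ are lines, $|\mathrm{tr}\,dD|\geq16$. On a fixed component of dimension $d$ this trace is $2d-20$, and $d$ is even. Hence $d\in\{0,2,18\}$.

A component of dimension $18$ is symplectic, so it meets the fibres of the support map in dimension at most $9$. It therefore dominates $\Pi$. Over a smooth curve $\Gamma\in\Pi$ the fixed locus is a translate of the kernel of the norm map of the ramified double cover $\Gamma\to\Gamma/\iota$. This kernel is the Prym variety, which is connected of dimension $9$.
\end{proof}

Let $\pi:W\to M/D$ be a $\Q$-factorial terminalization \cite{BCHM}. The variety $M/D$ is $\Q$-factorial. Its only singularities in codimension two are the transversal $A_1$ singularities along $F$. So $\pi$ has a single exceptional divisor $\Delta$, and
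$$
W=\Proj\bigoplus_{m\geq0}\pi_*\cO_W(-m\Delta).
$$
These ideals depend only on the local analytic structure of $M/D$. Therefore $W$ is unique, the automorphisms of $M/D$ lift to it, and it varies in a locally trivial family with $S$. (The family of the quotients $M/D$ is locally trivial, as one sees by averaging local lifts of vector fields from the base.) There is an orthogonal decomposition
$$
H^2(W,\Q)=v^\perp_\Q\oplus\Q\Delta,
$$
so that $b_2(W)=24$. We normalize $q$ so that it extends the Mukai pairing.

\begin{prop}\label{prop:orbifold}
The variety $W$ has finitely many singular points, all of type $\C^{20}/\pm1$.
\end{prop}
\begin{proof}
Let $T$ be a component of $\Sing W$, of dimension $2m$. Lemma \ref{lem:fujiki}, applied to the pull-back of an ample class, shows that $T\to\pi(T)$ is generically finite.

Suppose that $\pi(T)$ meets $M^s/D$. Over this open set $\pi$ is the blow-up of $F$. By Lemma \ref{lem:fix}, $T$ is either a point of the stated type or a surface. In the second case the form $\int_T\alpha^2$ factors through the second cohomology of a $K3$ or abelian surface. This is impossible, since it has rank $24$ by Lemma \ref{lem:fujiki}.

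Otherwise we may regard $\pi(T)$ as a subvariety of $\Sing M$. It is preserved by the Hamiltonian vector fields of local $D$-invariant functions. By Lemma \ref{lem:fix}, every local function on $\Sing M$ is the restriction of such a function. So $\pi(T)$ is the closure of a symplectic leaf of $M$. The leaves are the strata given by the type of the polystable sheaf, by the local description of $M$ as a quiver variety \cite{BZ,BS}. The normalization of $\pi(T)$ is thus one of
$$
M(v),\qquad M(v)^2,\qquad \Sym^3M(v),\qquad M(v)\times M(2v).
$$
Let $T^\nu$ be the normalization of $T$ and let $T^\nu\to T_1\to\pi(T)^\nu$ be the Stein factorization. The $m$-th power of the symplectic form generates the canonical sheaves of both $T^\nu$ and $\pi(T)^\nu$. So the first map is crepant and the second is \'etale in codimension one.

In the first three cases $T_1$ is a quotient of a power of $M(v)$ by a group of permutations. It is $\Q$-factorial and terminal, so $T^\nu=T_1$. In the last case $T_1=M(v)\times M(2v)$. As for $M/D$, its terminalization is unique. It is given by O'Grady's resolution and it dominates $T^\nu$.

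In every case we get a generically finite surjective morphism $M(v)\times V\to T$, with $V$ smooth and projective. If $\alpha$ pulls back to $\alpha_1+\alpha_2$, then the polynomial $\int_T\alpha^{2m}$ is divisible by $\int_{M(v)}\alpha_1^4=3\,q_{M(v)}(\alpha_1)^2$. By Lemma \ref{lem:fujiki}, a quadratic form of rank at most $23$ then divides a power of the irreducible form $q$, which has rank $24$. This is a contradiction.
\end{proof}

\begin{lem}\label{lem:Delta}
We have $q(\Delta)=-8$.
\end{lem}
\begin{proof}
The class $\theta=(1,0,1)$ satisfies $(\theta,f)=1$. It induces the principal polarization on the smooth fibres of $M\to|3H|$. On the Prym varieties above it induces a polarization of type $(1,\ldots,1,2)$, because $\Gamma/\iota$ has genus one. Hence
$$
\int_W\theta^{10}f^{10}=\frac{10!}{2},\qquad \int_W\theta^9f^9\Delta^2=-2\int_{\overline F}\theta^9f^9=-4\cdot9!.
$$
Compare the coefficients of $a^{10}b^{10}$ and of $a^9b^9c^2$ in the Fujiki relation for $a\theta+bf+c\Delta$. This gives $q(\Delta)\int_W\theta^{10}f^{10}=10\int_W\theta^9f^9\Delta^2$.
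\end{proof}

\subsection{Rational curves through a singular point}
For an integer $k$ and a class $L\in H^2(S,\Z)$ with $L\cdot H=3$, not necessarily algebraic, we set $v(L)=(1,L,\frac12L^2+1)$ and
$$
x(L,k)=v(L)-\tfrac32v+2kf-\tfrac14\Delta\ \in H^2(W,\Q).
$$
By Lemma \ref{lem:Delta} we have $(x(L,k),\Delta)=2$ and $q(x(L,k))=4k-7$.

\begin{lem}\label{lem:orbit}
For fixed $k$, the classes $x(L,k)$ lie in a single orbit of $\Mon^2(W)$.
\end{lem}
\begin{proof}
For $a\in H^\perp\subset H^2(S,\Z)$, multiplication by $e^a$ is an isometry of $v^\perp$. We extend it by $\Delta\mapsto\Delta$. It sends $x(L,k)$ to $x(L+a,k)$, so it is enough to show that it is a monodromy operator. The group $H^\perp$ is generated by primitive classes $a$ with $a^2\ll0$. Such a class becomes algebraic on some admissible deformation of $S$. There, tensoring by $a$ is an automorphism of $M$ which commutes with $D$, and it lifts to $W$.
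\end{proof}

By this lemma we may assume that $\Pic(S)=\Z H\oplus\Z L$, with $L^2\ll0$. Fix $k\geq2$ and write $x=x(L,k)$.

Let $P\subset|3H|$ be a general line through $[R]$. It is $\iota$-invariant and meets $\Pi$ in one point, which is a smooth curve. All its members are integral. As $3H$ is very ample, $P$ is a Lefschetz pencil, and we choose a nodal member $\Gamma_1$.

Since $L+\iota^*L=3H$, the section $\Gamma\mapsto L|_\Gamma$ of $M$ over $P$ is equivariant for $\iota$ and $D$. It meets $F$ over $P\cap\Pi$. It also passes through the point $L|_R$, where $dD=-1$. Let $o\in W$ be the corresponding singular point. Let $W^+\to W$ be the blow-up of all the singular points and let $E\cong\PP^{19}$ be the divisor over $o$, which has discrepancy $9$. The section maps two-to-one onto a smooth rational curve $C_0\subset W^+$. Linearizing $D$ at the two fixed points, we find
$$
C_0\cdot E=C_0\cdot\Delta=1.
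$$

The fibre of $M$ over $\Gamma_1$ embeds in $W^+$. It is a compactified Jacobian, obtained from a $\PP^1$-bundle over an abelian variety by gluing two disjoint sections along a non-trivial translation. Its only rational curves are the rulings. Let $C_1$ be the ruling through $L|_{\Gamma_1}$. Inductively, let $C_{i+1}$ be the ruling whose point $0$ is glued to the point $\infty$ of $C_i$. The chain
$$
C=C_0\cup C_1\cup\cdots\cup C_k
$$
defines a stable map of genus zero to $W^+$, with $K_{W^+}\cdot C=9$.

\begin{lem}\label{lem:curve}
The image of $C$ in $W$ has class $x/2$. Near $[C]$, the space of stable maps to $W^+$ has dimension at most $9$, and its evaluation map is quasi-finite at a general point of $C_0$.
\end{lem}
\begin{proof}
The family of the sheaves $L|_\Gamma$ is the cokernel of $L(-3H)\boxtimes\cO_P(-1)\to L\boxtimes\cO_P$. So $b\in v^\perp$ has degree $(v(L),b)$ on the section, and half of this on $C_0$. A ruling parametrizes the kernels of the surjections from a fixed sheaf onto the skyscraper sheaf at the node, so $b$ has degree $(f,b)$ on it. Together with $C\cdot\Delta=1$, this gives the class.

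The support map followed by the projection from $[R]$ induces a rational map $W^+\dashrightarrow\PP^9$. It is regular along $C$. Indeed the only point to check is $C_0\cap E$, which is a tangent direction not contained in the fibre over $[R]$. This map contracts $C$, hence also every nearby curve. We obtain a morphism from a neighbourhood of $[C]$ to $\PP^9$, whose value on a curve is determined by any one point of the curve. Both remaining assertions follow once we show that $[C]$ is isolated in its fibre.

Consider a one-parameter deformation of $C$ lying over $P/\iota$. Each member has exactly one horizontal component, which pulls back to a rational section of $M$ over $P$. Such sections are line bundles on the generic member of the pencil, and there are countably many of them. So the horizontal component is always $C_0$. The other components are rational curves in fibres close to the one over $\Gamma_1$, hence they map to rulings of that fibre. Consecutive rulings $C_i$ are distinct, so no node of $C$ is smoothed. Each ruling is then determined by the preceding component, and the deformation is constant.
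\end{proof}

\begin{prop}\label{prop:gamma}
Let $x=x(L,k)$ with $k\geq2$. There is a class $\gamma\in H^{20}(W,\Q)$ with the following properties.
\begin{enumerate}
\item[(i)] We have $\gamma\cdot\alpha=0$ for all $\alpha\in x^\perp$, and $\int_W\gamma\cdot x^{10}>0$.
\item[(ii)] Every $\varphi$ as in Theorem \ref{thm:W} extends to a parallel transport operator on the whole cohomology which sends $\gamma$ to the class of an effective cycle with Lagrangian components.
\end{enumerate}
\end{prop}
\begin{proof}
Let $B=\Def(W)$, which has dimension $22$, and let $B_x\subset B$ be the hypersurface where $x$ is of type $(1,1)$. The varieties $W_b^+$ form a smooth family over $B$, whose total space has dimension $42$. Every component of the space of stable maps to this total space has dimension at least $-9+(42-3)=30$ at $[C]$. Such a component maps to $B_x$, which has dimension $21$. By Lemma \ref{lem:curve} its fibre has dimension at most $9$ at $[C]$, so the map to $B_x$ is open there. Quasi-finiteness of the evaluation map is an open condition. Hence, for all $b\in B_x$ near $0$, the deformations of $C$ sweep out a subset of $W_b^+$ of dimension at least $10$.

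These $W_b$ are projective, because $q(x)>0$. So $W^+_b$ contains a subvariety of dimension at least $10$, not contained in the exceptional locus, whose points are joined to $E_b\cong\PP^{19}$ by chains of rational curves. These points are all rationally equivalent. By Mumford's theorem the image $\Lambda_b$ of this subvariety in $W_b$ is isotropic, hence Lagrangian.

By countability, one class $\gamma$ equals $[\Lambda_b]$ for a set of $b\in B_x$ which is not contained in a countable union of proper analytic subsets. Choose such a $b$ with Picard number one. The Hodge structure $x^\perp$ is then simple. Its $(2,0)$-part restricts to zero on a resolution of $\Lambda_b$, so all of it does. Moreover $x$ is ample on $W_b$. This proves (i).

Let $\mathfrak M_x$ be the space of pairs $(W',\varphi)$ as in Theorem \ref{thm:W}. The period map is a local isomorphism from $\mathfrak M_x$ to one of the two components of the period domain of $x^\perp$. By Theorem \ref{thm:torelli} it is bijective over the points of Picard number one, since there $\varphi(x)$ is ample. These points form a dense and path connected set, so $\mathfrak M_x$ is connected.

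Join $W$ to $(W',\varphi)$ by a path in $\mathfrak M_x$, cover it by local deformation spaces, and transport $\gamma$. The components of relative cycle spaces in K\"ahler families are proper over the base. So on each connected chart of $\mathfrak M_x$, the locus where $\gamma$ is effective is a countable union of closed analytic subsets. It is all of the first chart by our choice of $\gamma$, hence all of each following chart. Thus $\gamma$ becomes the class of an effective cycle $\Lambda$ on $W'$. The symplectic form $\sigma$ of $W'$ is orthogonal to $\varphi(x)$. By (i) we get $\int_\Lambda\sigma\bar\sigma\kappa^8=0$ for a K\"ahler class $\kappa$, so every component of $\Lambda$ is Lagrangian.
\end{proof}

Since $\gamma\neq0$, this proves Theorem \ref{thm:W}.

%
\section{Applications}
%
We now turn to Theorem \ref{thm:main}.

\subsection{Sixfolds of $K3^{[3]}$-type as singular strata}
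From now on $\Pic(S)=\Z H$. We set
$$
\rho=(1,0,2),\qquad u=v+\rho=v(\cO_S(H)),\qquad w=2v+\rho=v(I_\xi(2H)),
$$
where $\xi\in S^{[3]}$. Then $(\rho,v)=0$, $\rho^2=-4$, $u^2=-2$ and $(u,w)=0$. We identify $H^2(S^{[3]},\Z)$ with $w^\perp$. The subschemes contained in a curve of $|H|$ form an irreducible divisor of $S^{[3]}$, of class $\pm u$. Let $U$ be its complement. For $\xi\in U$, let $P_\xi\cong\PP^7$ be the family of the cokernels of the non-zero maps $\cO_S(-H)\to I_\xi(2H)$. They have Mukai vector $3v$, and a line in $P_\xi$ has class $\rho$.

\begin{lem}\label{lem:wall}
There is a $D$-equivariant small contraction $M\to\overline M$, contracting only curves of class proportional to $\rho$, for which the $P_\xi$ and $D(P_\xi)$, $\xi\in U$, are pairwise distinct fibres. The rest of the exceptional locus has image of dimension at most $4$.
\end{lem}
\begin{proof}
We use Bridgeland's stability conditions $\tau_t$, $t>1$, with central charge
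$$
(r,cH,s)\longmapsto t^2r-s+2\sqrt{-1}\,ct
$$
(see \cite{Bri,BM}). For $t\gg0$ their semistable objects of class $3v$ or $w$ are the Gieseker semistable sheaves. The objects $\cO_S(H)$ and $\cO_S(-H)[1]$ have $c=1$ and are stable for all $t>1$. Recall that the Mukai vector of a stable object has square at least $-2$.

Suppose that a semistable object of class $3v$ has a stable factor whose class is not a multiple of $v$. Then it has at least two such factors, so one of them has class $(r,H,t^2r)$ with $r\neq0$. This forces $t^2\leq2$. Hence the semistable objects of class $3v$ do not change for $t>\sqrt2$. At $t=\sqrt2$, the only new possibilities for the classes of the stable factors are
$$
(v-\rho,\,2v+\rho),\qquad(v+\rho,\,2v-\rho),\qquad(v+\rho,\,v-\rho,\,v).
$$

A strictly semistable object of class $w$ has two factors, of classes $(r,H,s)$ and $(1-r,H,2-s)$, where $r\geq1$, $rs\leq2$ and $t^2(2r-1)=2s-2$. For $t^2\geq2$ the only solution is $r=1$, $s=2$, $t^2=2$, which corresponds to a subobject $\cO_S(H)$. So the $\tau_{\sqrt2}$-stable objects of class $w$ are the $I_\xi(2H)$ with $\xi\in U$. The points of $M$ with factors $I_\xi(2H)$ and $\cO_S(-H)[1]$ are the non-split extensions of the second by the first, that is, the points of $P_\xi$. The second decomposition is obtained from the first by applying $D$. The factors in the third depend on $4$ parameters.

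By the positivity lemma of \cite{BM}, the class $(1,0,-2)$ is nef on $M$, and it has degree zero exactly on the curves along which the $\tau_{\sqrt2}$-stable factors are constant. It has positive square, so it is big and semiample. It is $D$-invariant and orthogonal to $\rho$. The resulting contraction has the stated fibres. It is small, because its fibres are isotropic and the image of its exceptional locus has dimension $6$.
\end{proof}

The only exceptional divisor of $W\to\overline M/D$ is $\Delta$, so $-\Delta$ is relatively movable. By \cite{BCHM} there is a sequence of flops $W\dashrightarrow W_0$ over $\overline M/D$ after which $-\Delta$ is relatively semiample. Let $W_0\to\overline W_0$ be the associated contraction. It is small, by the negativity lemma. These operations change nothing away from the image of $\Delta$. By Lemma \ref{lem:wall}, $U$ maps injectively to $\overline M/D$ and misses that image. So the $P_\xi$ are fibres of $W_0\to\overline W_0$, disjoint from $\Delta$.

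We identify $H^2(W_0)$ with $H^2(W)$, which is a parallel transport operator by Theorem \ref{thm:BL}. In particular $W_0$ has the same singularities as $W$. The contracted curves are orthogonal to $(1,0,-2)$ and to $\Delta$, so that
$$
H^2(\overline W_0,\Q)=\rho^\perp=\langle v,\rho\rangle^\perp_\Q\oplus\Q\Delta.
$$
The closure of the image of $U$ is a component of $\Sing\overline W_0$. Let $\nu:X_0\to\overline W_0$ be its normalization.

\begin{prop}\label{prop:stratum}
The variety $X_0$ is smooth of $K3^{[3]}$-type, and birational to $S^{[3]}$. The map $\nu^*:\rho^\perp\to H^2(X_0,\Q)=w^\perp_\Q$ is an isometry. It is the identity on $\langle v,\rho\rangle^\perp$, and $\nu^*\Delta=\pm2u$.
\end{prop}
\begin{proof}
The variety $X_0$ has symplectic singularities and is birational to $S^{[3]}$. So a $\Q$-factorial terminalization $\widetilde X$ of it is smooth \cite{Nam}, and of $K3^{[3]}$-type \cite{Huy}. By Lemma \ref{lem:fujiki} the pull-back $\rho^\perp\to H^2(\widetilde X,\Q)$ multiplies $q$ by a non-zero constant. Both spaces have dimension $23$, so it is bijective. In particular $\widetilde X\to X_0$ contracts no curve, and $\widetilde X=X_0$.

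The kernel of $H^2(X_0,\Q)\to H^2(U,\Q)$ is $\Q u$. As $\Delta$ misses the $P_\xi$, we get $\nu^*\Delta=cu$ for some $c\neq0$. Let $b\in\langle v,\rho\rangle^\perp$. The universal sheaf over the $\PP^7$-bundle $\bigcup P_\xi$ differs from the pull-back of the universal $I_\xi(2H)$ by a twist of $\cO_S(-H)$, whose Mukai vector is orthogonal to $b$. Hence $\nu^*b\equiv b$ modulo $u$. Both $b$ and $\nu^*b$ are orthogonal to $u$, the latter because $(b,\Delta)=0$. So $\nu^*b=b$, and $\nu^*$ is an isometry. Finally $-2c^2=q(\Delta)=-8$.
\end{proof}

Let $B_\rho=\Def(\overline W_0)$. By Theorem \ref{thm:BL} we have contractions $W_b\to\overline W_b$ for $b\in B_\rho$. They are small, so local vector fields on the family of the $\overline W_b$ lift to the family of the $W_b$. The contractions therefore form a family which is trivial locally on the target. The stratum deforms to $\nu:X_b\to\overline W_b$. By Proposition \ref{prop:stratum} and the local Torelli theorem, the $X_b$ form the universal deformation of $X_0$. We identify $H^2(X_b,\Q)$ with $\rho^\perp$.

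Let $Z_b$ be the component of $W_b\times_{\overline W_b}X_b$ which dominates $X_b$, and let
$$
j:Z_b\to W_b,\qquad p:Z_b\to X_b
$$
be the projections. The general fibre of $p$ is a $\PP^7$, on which $\rho$ has non-zero degree.

\begin{lem}\label{lem:push}
Let $\beta=h+t\rho$, with $0\neq h\in\rho^\perp$ and $t\neq0$. Then $p_*j^*(\beta^{10})\neq0$ in $H^6(X_b,\C)$.
\end{lem}
\begin{proof}
The class $s_i=p_*j^*(\rho^{7+i})$ is flat over $B_\rho$ and everywhere of type $(i,i)$. So $s_i\cdot\sigma_b^3=0$ for $i\geq1$ and for every period $\sigma_b$. These periods fill an open subset of the quadric. Hence $s_i\cdot a^3=0$ for $i\geq1$ and for every isotropic $a\in H^2(X_b,\C)$. For such an $a$ we get
$$
\int_{X_b}p_*j^*(\beta^{10})\cdot a^3=\binom{10}{3}t^7s_0\int_{X_b}h^3a^3.
$$
The number $s_0$ is not zero. By the Fujiki relation the last integral is a non-zero multiple of $(h,a)^3$, and we can choose $a$ with $(h,a)\neq0$.
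\end{proof}

\subsection{Explicit polarizations}
\begin{lem}\label{lem:degrees}
Let $e$ be a positive integer. Put $d=1$ if $e\equiv2\pmod4$, and $d=2$ if $e\equiv4\pmod{16}$. In both cases there exist a primitive class $h\in H^2(X_0,\Z)$ of square $e$ and divisibility $d$, and a class $x\in\Q_{>0}h+\Q\rho$, such that:
\begin{enumerate}
\item[(i)] $x$ is in the monodromy orbit of a class $x(L,k)$ with $k\geq2$;
\item[(ii)] for some $b\in B_\rho$, the class $h$ is of type $(1,1)$ and lies in the positive cone of $W_b$.
\end{enumerate}
\end{lem}
\begin{proof}
For every integer $n$ there is a class $L$ with $L\cdot H=3$ and $L^2=2n$ such that $\Z H\oplus\Z L$ is primitive. Indeed, if $e_i,f_i$ are standard bases of two orthogonal hyperbolic planes and $H=e_1+f_1$, we can take $L=3e_1+e_2+nf_2$. The class $x=x(L,k)$ then satisfies $(x,\rho)=2k-3-n$.

If $d=1$, write $e=4k-6$ and take $n=2k-5$. Then $h=x+\rho/2$ is orthogonal to $\rho$, and $q(h)=q(x)+1=e$. By Proposition \ref{prop:stratum}, $\nu^*h$ is one of
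$$
v(L)+2kf-2v,\qquad v(L)+2kf-v+\rho.
$$
Both are integral and primitive, because their components in $H^2(S,\Z)$ are primitive.

If $d=2$, write $e=4(4k-7)$ and take $n=2k-3$ and $h=2x$. Now $\nu^*h$ is one of
$$
2v(L)+4kf-4v-\rho,\qquad 2v(L)+4kf-2v+\rho.
$$
These classes are primitive and congruent to $w$ modulo $2$, so their divisibility in $w^\perp$ is even. In both cases $k\geq2$, and the divisibility is $d$ by Remark \ref{rmk:irreducible}.

It remains to move $x$ and $h$ so that (ii) holds. Let $\beta_0\in H^{1,1}(\overline W_0,\R)$ be a non-zero class on the boundary of the positive cone. The hyperplane $\beta_0^\perp$ cuts $B_\rho$ transversally at $0$. So (ii) holds for every class of positive square whose ray is close enough to $\R_{>0}\beta_0$. Choose a rational isotropic class $\beta\in\rho^\perp$ close to $\beta_0$, with $(h,\beta)\neq0$. Choose also a rational class $a$, orthogonal to $\rho$ and $\beta$, with $q(a)(h,\beta)<0$. The Eichler transvection
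$$
g(z)=z+(z,\beta)a-(z,a)\beta-\tfrac12q(a)(z,\beta)\beta
$$
fixes $\rho$, and $N^{-2}g^N(h)$ tends to a positive multiple of $\beta$. For $N$ sufficiently divisible, $g^N$ preserves $H^2(X_0,\Z)$ and belongs to $\Mon^2(W)$, by Theorem \ref{thm:BL}. We replace $x$ and $h$ by their images under $g^N$, with $N$ large.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}
We do not know how the cycles of Proposition \ref{prop:gamma} meet $Z_b$. To get around this, we let $x$ vary in an infinite orbit and pass to the limit in cohomology.

\begin{prop}\label{prop:descent}
Let $x$ and $h$ be as in Lemma \ref{lem:degrees}, and suppose that $q(h)$ is not a perfect square. Then $X_b$ contains a Lagrangian threefold for every $b$ satisfying (ii).
\end{prop}
\begin{proof}
The plane $\Q h\oplus\Q\rho$ is indefinite and anisotropic. By Pell's equation and Theorem \ref{thm:BL}, there is a $g\in\Mon^2(W_b)$ which is the identity on the orthogonal complement of this plane and has eigenvalues $\lambda^{\pm1}$ on it, with $\lambda>1$. The eigenvectors are the isotropic classes $\beta_\pm=h\pm t\rho$, for some real $t\neq0$. We have $(x,\beta_\pm)\neq0$, since $q(x)>0$.

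Every class $g^n(x)$ is of type $(1,1)$ and lies in the positive cone of $W_b$. So Proposition \ref{prop:gamma} gives effective Lagrangian cycles $\Lambda_n$ on $W_b$, and monodromy operators $\psi_n$ on $H^*(W_b,\Q)$, such that
$$
\psi_n|_{H^2}=g^n,\qquad[\Lambda_n]=\psi_n[\Lambda_0].
$$
We claim that
\begin{equation}\label{eq:limit}
\lim_{n\to\infty}\lambda^{-10n}[\Lambda_n]=c\,\beta_+^{10}\qquad\text{for some }c\neq0.
\end{equation}

Let $\eta\in\mathfrak{so}(H^2(W_b,\R))$ act by $\pm1$ on $\beta_\pm$ and by $0$ on their orthogonal complement. It acts on $H^*(W_b,\R)$ by Theorem \ref{thm:LLV}, and $A=\exp(\eta\log\lambda)$ extends $g$. Over $\C$, the element $\eta$ is conjugate to the operator which is $(i-j)/2$ on $H^{i,j}$. So $A$ is diagonalizable, and its largest eigenvalue on $H^{20}$ is $\lambda^{10}$. This eigenvalue has multiplicity $h^{20,0}=1$ and eigenvector $\beta_+^{10}$. Hence $\lambda^{-10n}A^n[\Lambda_0]$ tends to $c\beta_+^{10}$, where
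$$
c\int\beta_+^{10}\beta_-^{10}=\int[\Lambda_0]\cdot\beta_-^{10}=\Big(\frac{(x,\beta_-)}{q(x)}\Big)^{10}\int[\Lambda_0]\cdot x^{10}\neq0
$$
by Proposition \ref{prop:gamma}(i).

The operators $\psi_nA^{-n}$ preserve the degree and the Poincar\'e pairing, fix $1$, and commute with the cup product by every class of degree two. So they fix $\beta_+^{10}$ and commute with the Lie algebra of Theorem \ref{thm:LLV}. In particular they preserve the Hodge and Lefschetz decompositions. By the Hodge-Riemann relations they preserve a norm on $H^{20}$, and (\ref{eq:limit}) follows.

By Lemma \ref{lem:push} and (\ref{eq:limit}) we can fix $n$ with $p_*j^*[\Lambda_n]\neq0$. Let $\Lambda$ be the support of $\Lambda_n$. The orbifold $W_b$ is a rational homology manifold, so $[\Lambda_n]$ comes from a cohomology class with support in $\Lambda$. Pull this class back by $j$, cap it with $[Z_b]$ and push it forward by $p$. We obtain a non-zero element of $H_6(p(j^{-1}\Lambda),\Q)$. Therefore some component $V$ of $j^{-1}\Lambda$ satisfies $\dim p(V)\geq3$.

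The class of the symplectic form of $W_b$ vanishes on a resolution of $\Lambda$. Some smooth projective variety dominating $V$ maps to this resolution, compatibly with $j$. On that variety the class is also the pull-back of the symplectic form of $X_b$, since both come from $\overline W_b$. So $p(V)$ is isotropic in $X_b$, and it is a Lagrangian threefold.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
In case (i) we may assume that $h$ is ample and primitive. Indeed, neither adding an even multiple of an ample class nor passing to the primitive part changes $q(h)$ modulo $4$. In both cases $e=q(h)$ is not a perfect square.

By Lemma \ref{lem:degrees} and Proposition \ref{prop:descent}, the theorem holds on a non-empty analytic open subset of the moduli space of polarized varieties with the degree and divisibility of $h$. This moduli space is irreducible by Remark \ref{rmk:irreducible}. Over a finite cover of it carrying a family, the three-dimensional cycles are parametrized by countably many projective schemes. So one of these schemes surjects onto the base and contains a Lagrangian threefold of a very general fibre. As in the proof of Proposition \ref{prop:gamma}, the class of that threefold is annihilated by $h^\perp$, and every effective cycle in such a class has Lagrangian components. This gives a Lagrangian threefold in $X$.
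\end{proof}

\begin{rmk}
{\em The Lagrangian subvarieties constructed in Section \ref{sec:W} are swept out by rational curves through a fixed point. These curves lie in $W_b$ and not in $Z_b$. This is why the argument does not show that the points of our threefolds are rationally equivalent in $X_b$, as \cite[Conjecture 0.4]{V16} would require.}
\end{rmk}

\end{document}
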